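\documentclass[hidelinks]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\la}{la}
\DeclareMathOperator{\rk}{rk}

\title{Short sums of Hamilton cycles in expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in a $C$-expander, where $C$ is at least a large constant, every element $F$ of the cycle space that parity allows is a sum of Hamilton cycles, and that $(1/2+O(1/C))\Delta+o(\Delta)$ of them suffice, where $\Delta$ is the maximum degree of $F$. The constant $1/2$ and the order of the term $1/C$ are best possible. For bounded $\Delta$ we determine the number of summands up to an absolute additive constant; if $F$ is a cycle, five are enough. We also determine the lattice generated by the Hamilton cycles over the integers. The proofs rest on a matroid whose bases are vertex sets into which all small sets expand.
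\end{abstract}

\section{Introduction}

The edge sets of an $n$-vertex graph $G$ form a vector space over $\mathbb{F}_2$ under the symmetric difference $\oplus$. The \emph{cycle space} $\cC(G)$ is the span of the cycles of $G$, and consists of the subgraphs with all degrees even. The span of the Hamilton cycles is denoted by $\cC_n(G)$. We call $F\in\cC(G)$ \emph{admissible} if $n$ is odd or $F$ has an even number of edges. Clearly, only admissible graphs can belong to $\cC_n(G)$.

For odd $n$, the equality $\cC_n(G)=\cC(G)$ was proved by Alspach, Locke and Witte \cite{ALW} for connected abelian Cayley graphs, and by Heinig \cite{Heinig} for the random graph $G(n,p)$ with $p\ge n^{-1/2+o(1)}$. Christoph, Nenadov and Petrova \cite{CNP} reached $p\ge K\log n/n$, for a large constant $K$, through a theorem on pseudorandom graphs. Recall that $G$ is \emph{$(p,\beta)$-jumbled}, where $0<p<1\le\beta$, if $|e(U)-p\binom{|U|}{2}|\le\beta|U|$ for all $U\subseteq V(G)$. Their theorem gives $\cC_n(G)=\cC(G)$ for large odd $n$ provided that $p\ge K\log n/n$, $\delta(G)\ge(1-\eps)np$, $\beta\le\eps np/\log\log n$, and any two disjoint sets of size $\eps n\log\log n/\log n$ are joined by an edge. They suggested that the last condition might be unnecessary and that $\beta\le\eps np$ might suffice. Since then, Hefetz and Krivelevich have found the sharp threshold in $G(n,p)$ \cite{HK1} and treated random regular graphs of large degree \cite{HK2}, and Zhang, Sun and Cheng \cite{ZSC} have proved the hitting time result.

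The method of \cite{CNP} argues by duality. It shows that $F$ is a sum of Hamilton cycles, but the only bound it gives on their number is the dimension $e(G)-n+1$. Let $h(F)$ be the least number of Hamilton cycles of $G$ with sum $F$. Looking at a single vertex gives $h(F)\ge\Delta(F)/2$. We show that this is close to the truth in the following class of graphs, whose Hamiltonicity was established by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS}.

\begin{definition}
A graph $G$ with $n\ge 2C$ vertices is a \emph{$C$-expander} if $|N(X)|\ge C|X|$ whenever $|X|<n/(2C)$, and any two disjoint sets of at least $n/(2C)$ vertices are joined by an edge.
\end{definition}

(The requirement $n\ge2C$ only excludes small complete graphs.)

\begin{theorem}\label{thm:main}
There is a constant $K$ such that the following holds for every $C\ge K$ and every $C$-expander $G$. If $F\in\cC(G)$ is admissible and has maximum degree $\Delta\ge2$, then
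$$
 \frac{\Delta}{2}\le h(F)\le\Big(\frac12+\frac KC\Big)\Delta+K\Delta^{2/3}\log^{1/3}\Delta .
$$
In particular, $\cC_n(G)$ is the set of all admissible graphs, and $\cC_n(G)=\cC(G)$ if $n$ is odd.
\end{theorem}

The term $K/C$ is optimal up to the value of $K$. To see this, let $C$ be an integer and $\Delta$ even, let $n$ be large and odd, and form the $C$-expander $G$ from $K_{n-1}$ by adding a vertex $v$ of degree $C$. Let $F$ be a $\Delta$-regular graph on $V(G)\setminus\{v\}$, written as a sum of $h$ Hamilton cycles. Some edge $uv$ lies in at least $2h/C$ of them. Counting edges at $u$ gives $\Delta\le2h-2h/C$, and so $h\ge(\frac12+\frac1{2C})\Delta$.

For bounded $\Delta$ we can be much more precise. Let $\la(F)$ be the \emph{linear arboricity} of $F$, the least number of linear forests into which its edges can be partitioned.

\begin{theorem}\label{thm:la}
For every $\Delta$ there is $C_\Delta$ such that, in a $C$-expander with $C\ge C_\Delta$, every admissible $F$ of maximum degree at most $\Delta$ satisfies
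$$
 \la(F)-1\le h(F)\le\la(F)+4 .
$$
If moreover $F$ is a cycle then $h(F)\le5$, and if it is an even cycle then $h(F)\le4$.
\end{theorem}

The method also works over the integers. For $x\in\Z^{E(G)}$, let $\deg_x(v)=\sum_{e\ni v}x_e$ and $\Delta(x)=\max_v\sum_{e\ni v}|x_e|$.

\begin{theorem}\label{thm:lattice}
Let $G$ be a $C$-expander with $C$ sufficiently large. A vector $x\in\Z^{E(G)}$ is an integer combination of Hamilton cycles if and only if $\deg_x(v)$ is the same even number for all $v$. In that case $x=\pm H_1\pm\dots\pm H_t$ for some Hamilton cycles $H_1,\dots,H_t$ with $t\le7\Delta(x)$.
\end{theorem}

These theorems strengthen the pseudorandom result of \cite{CNP} under weaker hypotheses, and confirm the suggestion made there.

\begin{corollary}\label{cor:jumbled}
Let $\eps>0$ be sufficiently small, and let $G$ be a $(p,\beta)$-jumbled graph with $n$ vertices, $\beta\le\eps np$ and $\delta(G)\ge0.8np$. Then $G$ is a $C$-expander for $C=1/(10\eps)$, so the above theorems apply with this $C$. In particular, $\cC_n(G)=\cC(G)$ if $n$ is odd.
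\end{corollary}
\begin{proof}
We may assume $C\ge10$, and $1\le\beta\le\eps n$ gives $n\ge 2C$. For disjoint $X$ and $Y$, jumbledness applied to $X$, $Y$ and $X\cup Y$ gives $\big|e(X,Y)-p|X||Y|\big|\le2\beta(|X|+|Y|)$. If $|X|=|Y|$ and $e(X,Y)=0$, it follows that $|X|\le4\eps n<n/(2C)$. If $|X|<n/(2C)$ and $|N(X)|<C|X|$, then
$$
 \delta(G)\le\frac{2e(X)+e(X,N(X))}{|X|}\le p(C+1)|X|+2\beta(C+2)\le0.79np,
$$
a contradiction.
\end{proof}

For example, $(n,d,\lambda)$-graphs are $(d/n,\lambda)$-jumbled, so they are covered as soon as $d/\lambda$ is a large constant. For $G(n,p)$ with $p\ge K\log n/n$ one can take $C=\Omega(\sqrt{np})$. Hence, with high probability, $h(F)=\Delta/2+O(\Delta^{2/3}\log^{1/3}\Delta)$ for all non-empty admissible $F$ at once.

A sum of Hamilton cycles is covered by them, so Theorem \ref{thm:main} is also related to work on Hamilton covers \cite{DKLMPS,DK,GKS}. In particular, it is shown in \cite{DKLMPS} that $(1/2+\eps)d$ Hamilton cycles cover an $(n,d,\lambda)$-graph when $d/\lambda$ is large. As in that line of work, we extend linear forests to Hamilton cycles through reserved vertex sets. Here, however, all the added edges have to cancel. When the host graph is complete and the summands are arbitrary paths or cycles, this cancellation and its link with linear arboricity were studied by Borgwardt et al.\ \cite{odd}.

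Section \ref{sec:strategy} describes the construction and derives Theorems \ref{thm:la} and \ref{thm:lattice} from two lemmas on expanders. These lemmas are proved in Section \ref{sec:exp}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:concl} discusses what remains open.

\paragraph{Notation.} Subgraphs are spanning, and are identified with their edge sets and incidence vectors. Thus $|F|$ is the number of edges of $F$. We write $+$ for addition over $\Z$, which may create parallel edges. A \emph{linear forest} is a graph whose components are paths, possibly single vertices. We write $\Gamma_Q(X)$ for the set of vertices with a neighbour in $X$ in the graph $Q$, and put $\Gamma=\Gamma_G$ and $N(X)=\Gamma(X)\setminus X$. For a function $c$ we put $c(X)=\sum_{v\in X}c(v)$. From now on $G$ is a $C$-expander on a set $V$ of $n$ vertices, and
$$
 m=\lceil n/(2C)\rceil\le n/C .
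$$

\section{Proof strategy}\label{sec:strategy}

We route paths through sets of the following kind.

\begin{definition}[Reservoir]
For a positive integer $D$, a set $R\subseteq V$ is a \emph{$D$-reservoir} if $|R|\ge4Dm$ and $|\Gamma(X)\cap R|\ge D|X|$ for every $X\subseteq V$ with $|X|<m$.
\end{definition}

The set $V$ is a $\lfloor C/4\rfloor$-reservoir. Supersets of $D$-reservoirs are $D$-reservoirs, and deleting a vertex from a $(D+1)$-reservoir leaves a $D$-reservoir. When the expansion factor is at least of order $\log n$, a reservoir can be split by a random partition, as in \cite{JKS}. Our first lemma does this for any expansion factor, and without loss.

\begin{lemma}[Splitting Lemma]\label{lem:split}
Let $k,q,D$ be positive integers.
\begin{enumerate}[(a)]
\item Every $kD$-reservoir contains $k$ pairwise disjoint $D$-reservoirs.
\item If $Q$ is a graph on $V$ with $\Delta(Q)\le q$, then every $2^{q+1}D$-reservoir contains a $D$-reservoir which is independent in $Q$.
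\end{enumerate}
\end{lemma}

A \emph{pairing} of $T\subseteq V$ is a perfect matching on $T$ made of auxiliary edges, which we regard as distinct from the edges of $G$.

\begin{lemma}[Switching Lemma]\label{lem:switch}
There is an absolute integer constant $D_0\ge3$ with the following property. Let $Z$ be a $D_0$-reservoir, and let $P,P'$ be pairings of a non-empty set $T\subseteq V\setminus Z$. Then there is a linear forest $A\subseteq G$, with degree $1$ on $T$, degree $2$ on $Z$ and degree $0$ elsewhere, such that each of $A+P$ and $A+P'$ is a single cycle on $T\cup Z$.
\end{lemma}

If $P$ and $P'$ come from the two perfect matchings of an even cycle of $G$ and $Z=V\setminus T$, we obtain two Hamilton cycles which differ in exactly that cycle. This is the mechanism of the parity-switchers of \cite{CNP}. Unlike there, we do not prescribe which vertices of $T$ are joined by the paths of $A$, and as a result no upper bound on $|T|$ is needed.

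Our plan is to split $F$ into linear forests and complete all of them to Hamilton cycles, adding every new edge to two forests at once. A pattern records which forests share the new edges at a given vertex.

\begin{definition}[Pattern]
Let $L_1,\dots,L_t\subseteq G$ be linear forests and let $J$ be a graph on $[t]$. The \emph{deficiency vector} of $v\in V$ is given by $d_v(i)=2-\deg_{L_i}(v)$. A \emph{pattern} at $v$ is a multigraph $\pi_v$ on $[t]$, made of copies of edges of $J$, whose degree sequence is $d_v$. We write $\pi_v(e)$ for the multiplicity of $e$.
\end{definition}

\paragraph{Outline.} The construction has four steps.
\begin{enumerate}[(S1)]
\item Partition $F$ into linear forests $L_1,\dots,L_t$, a few of which are left empty.
\item Move some edges between the forests so that every two-edge multigraph appears in the patterns throughout some reservoir.
\item Adjust a few patterns so that $\sum_v\pi_v(e)$ is even for every $e\in J$.
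\item For each $e=ij\in J$ in turn, add to both $L_i$ and $L_j$ a linear forest with degrees $\pi_v(e)$.
\end{enumerate}

The next lemma carries out the last two steps.

\begin{lemma}[Assembly Lemma]\label{lem:assembly}
Let $J=K_t$ with $t\ge4$, or $J=K_{3,3}$ with $t=6$. Let $L_1,\dots,L_t\subseteq G$ be linear forests with $\sum_i|L_i|\equiv tn\pmod2$, and fix a pattern $\pi_v$ at every vertex. Suppose there are pairwise disjoint $D_0$-reservoirs $W_{ef}$, one for each unordered pair of possibly equal edges $e,f\in J$, such that $\pi_v$ contains $e+f$ for all $v\in W_{ef}$. Then there are graphs $A_e\subseteq G$, $e\in J$, such that
$$
 H_i=L_i+\sum_{e\ni i}A_e
$$
is a Hamilton cycle for every $i\in[t]$.
\end{lemma}
\begin{proof}
\textbf{Step (S3).} Let $O$ be the set of $e\in J$ for which $\sum_v\pi_v(e)$ is odd. In the multigraph $\sum_v\pi_v$, the vertex $i$ has degree $2n-2|L_i|$, and the number of edges is $tn-\sum_i|L_i|$. Hence $O\in\cC(J)$ and $|O|$ is even.

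It follows that $O$ is a sum, over $\mathbb F_2$, of distinct $4$-cycles of $J$. For $K_{3,3}$, use the fundamental cycles of a spanning double star. In $K_t$, the graph $O$ is a sum of an even number of triangles through a fixed vertex, and any two such triangles differ by a sum of at most two $4$-cycles.

For each $4$-cycle $ijkl$ in this sum, choose a vertex $v\in W_{ij,kl}$ and replace $ij+kl$ by $jk+li$ in $\pi_v$. The chosen vertices can be taken distinct, since two disjoint edges lie in at most two $4$-cycles. Now $\sum_v\pi_v(e)$ is even for all $e$, and the patterns on $W_{ef}$ are unchanged whenever $e$ and $f$ intersect.

\medskip\noindent\textbf{Step (S4).} Process the edges of $J$ in any order, choosing $A_e$ with $\deg_{A_e}(v)=\pi_v(e)$ for all $v$. Let $L_i^*$ be the sum of $L_i$ and the graphs $A_e$, $e\ni i$, chosen so far. We maintain that $L_i^*$ is a linear forest until the last edge at $i$ is processed, when it becomes a Hamilton cycle.

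Let $e$ be the next edge, and put $T=\{v:\pi_v(e)=1\}$ and $Z=\{v:\pi_v(e)=2\}$. Then $Z\supseteq W_{ee}$ is a $D_0$-reservoir. The set $T$ has even size, and it is non-empty as it contains $W_{ef}$ for every $f\ne e$ that meets $e$. For each $i\in e$, the vertices of $Z$ are isolated in $L_i^*$ and those of $T$ have degree at most one. So a component of $L_i^*$ contains at most two vertices of $T$. Define a pairing $P_i$ of $T$ by pairing the vertices which share a component of $L_i^*$, and pairing the rest arbitrarily. Apply Lemma \ref{lem:switch} to the two pairings $P_i$, $i\in e$, to obtain $A_e$.

Fix $i\in e$. If $e$ is the last edge at $i$, then $T$ is the set of all vertices of degree one in $L_i^*$, and $Z$ is the set of all isolated vertices. Thus $L_i^*+A_e$ arises from the cycle $A_e+P_i$ by substituting the paths of $L_i^*$ for the auxiliary edges, and it is a Hamilton cycle.

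Otherwise some $f\ni i$ comes later. Any $v\in W_{ef}$ lies in $T$ and is isolated in $L_i^*$, so at least one pair of $P_i$ was chosen arbitrarily. The multigraph $L_i^*+A_e$ has maximum degree at most two. A cycle in it, even one of length two, would alternate between paths of $A_e$ and paths of $L_i^*$ with two distinct ends in $T$. This would give a cycle in $A_e+P_i$ that misses the arbitrarily chosen pairs, which is impossible. Hence $L_i^*+A_e$ is a linear forest.
\end{proof}

For graphs of bounded degree, the first two steps can be done by hand.

\begin{proof}[Proof of Theorem \ref{thm:la}]
For the lower bound, write $F$ as a sum of $h$ Hamilton cycles and assign each edge of $F$ to one of them that contains it. Each class is a linear forest or a Hamilton cycle, and fewer than $n/2$ classes are of the second kind. From each of these we move one edge into a new linear forest. This is possible greedily: if the new forest has $s<n/2$ edges and $c$ non-trivial components, then at most $2(s-c)+c<n$ edges of the next cycle cannot be added to it. Hence $\la(F)\le h+1$.

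For the upper bounds we may assume $F\neq\varnothing$.

\medskip\noindent\textbf{Step (S1).} Since $F$ is admissible, there is $t\in\{\la(F)+3,\la(F)+4\}$ with $tn\equiv|F|\pmod2$. Partition $F$ into linear forests $L_1,\dots,L_t$ of which the last three are empty. If $F$ is a cycle, take instead the least $t\in\{4,5\}$ with $tn\equiv|F|\pmod 2$, fix $e_0\in F$, put $L_1=F\setminus\{e_0\}$ and $L_t=\{e_0\}$, and leave the other forests empty. In both cases we call the last three forests \emph{spare}, and take $J=K_t$. Note that $t\ge4$ is bounded in terms of $\Delta$.

\medskip\noindent\textbf{Step (S2).} If $C_\Delta$ is large, Lemma \ref{lem:split}(b) gives a $(t^4D_0+4)$-reservoir whose vertices are pairwise at distance at least three in $F$. If $F$ is a cycle, delete from it the ends of $e_0$ and their neighbours in $F$. By Lemma \ref{lem:split}(a), what remains contains disjoint $D_0$-reservoirs $W_{ef}$ for all pairs $e,f\in J$.

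A vector in $\{0,1,2\}^t$ with even sum is the degree sequence of a loopless multigraph unless it has exactly one non-zero entry. Every $d_v$ has sum $2t-\deg_F(v)$, which is even and at least six. So a pattern exists at every vertex, however the edges are distributed among the linear forests.

Consider $w\in W_{ef}$. Let $b$ be the degree sequence of $e+f$, and let $\sigma$ be the sum of $d_w$. The spare forests have no edges at $w$. By moving edges at $w$ into them, we can turn $d_w$ into any $d'\in\{0,1,2\}^t$ which has sum $\sigma$ and satisfies $d'\ge d_w$ on the non-spare indices. We choose $d'$ as follows.
\begin{itemize}
\item If $\sigma=6$, then $d_w$ vanishes on the non-spare indices. As $t\ge4$, some $g\in J$ joins two indices at which $b\le1$. Let $d'$ be the degree sequence of $e+f+g$.
\item If $\sigma\ge8$, start with $\max\{d_w,b\}$ on the non-spare indices and $b$ on the spare ones. This vector has sum at most $(\sigma-6)+4$. Increase its entries, keeping them at most $2$, until the sum is $\sigma\le2t$. Then $d'-b$ has even sum at least four, so it is a degree sequence.
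\end{itemize}
In both cases $w$ now has a pattern containing $e+f$. The moves at different vertices $w$ do not interfere. Each spare forest gains only stars with at most two edges, which are vertex-disjoint from each other and from $e_0$. So all the $L_i$ remain linear forests.

Lemma \ref{lem:assembly} now gives Hamilton cycles $H_1,\dots,H_t$. Every $A_e$ is added to exactly two forests, so $H_1\oplus\dots\oplus H_t=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
The condition is clearly necessary. For sufficiency, suppose first that all degrees of $x$ are zero and $\Delta(x)\le4$. The positive and negative parts $x^+,x^-$ of $x$ are then multigraphs with the same degree sequence and maximum degree at most two. Removing one edge from each cycle, including cycles of length two, write $x^+=L_1+L_2$ and $x^-=L_4+L_5$ with all $L_i$ linear forests. Put $L_3=L_6=\varnothing$, and let $J=K_{3,3}$ have sides $\{1,2,3\}$ and $\{4,5,6\}$. As before, choose disjoint $D_0$-reservoirs $W_{ef}$ such that the vertices of their union are pairwise at distance at least three in the support of $x$.

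Let $w\in W_{ef}$ and let $b$ be the degree sequence of $e+f$, which has sum two on each side. Since $\sum_{i\le3}(\deg_{L_i}(w)+b(i))\le4$, at most one $i\in\{1,2\}$ has $d_w(i)<b(i)$. If there is one, move $b(i)-d_w(i)\le2-b(3)$ edges at $w$ from $L_i$ to $L_3$. Do the same on the other side. Afterwards $d_w\ge b$, and all $L_i$ are still linear forests. Each $d_v$, and each $d_w-b$, has equal sums on the two sides, so it is the degree sequence of a multigraph made of edges of $J$. As $\sum_i|L_i|=2|x^+|$ is even, Lemma \ref{lem:assembly} applies and gives
$$
 x=H_1+H_2+H_3-H_4-H_5-H_6 .
$$

Now let all degrees of $x$ equal $2k$, so that $|k|\le\Delta(x)/2$. Take any Hamilton cycle $H$. Then $y=x-kH$ has all degrees zero, and $\Delta(y)=2q$ for some $q\le\Delta(x)$. Regard $y$ as a multigraph with positive and negative edges. Pairing positive with negative edges at every vertex decomposes it into closed trails along which the signs alternate. Orient each trail. Replace a positive edge oriented from $u$ to $v$ by an arc $(u,0)\to(v,1)$, and a negative one by an arc $(u,1)\to(v,0)$.

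In the resulting digraph on $V\times\{0,1\}$, every vertex has equal in- and out-degree, at most $q$. Add loops to make it $q$-regular. By K\H{o}nig's theorem it splits into $q$ spanning subgraphs with all in- and out-degrees one. In each of them, every vertex has either a loop, or one positive and one negative arc. Discarding loops and projecting to $V$ writes $y$ as a sum of $q$ vectors of the kind treated above. In total we use at most $6q+|k|\le7\Delta(x)$ Hamilton cycles.
\end{proof}

\section{Properties of expanders}\label{sec:exp}

If $|X|\ge m$, then fewer than $m$ vertices outside $X$ have no neighbour in $X$. Applying this to a subset of size $m$, we get
\begin{equation}\label{eq:large}
 |V\setminus\Gamma(X)|<2m\qquad\text{whenever }|X|\ge m .
\end{equation}
We begin with the uncrossing argument of Friedman and Pippenger \cite{FP}.

\begin{lemma}\label{lem:tight}
Let $D\ge1$, $c\colon V\to\{0,\dots,D\}$ and $U\subseteq V$ with $|U|\ge4Dm$. Suppose that
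\begin{equation}\label{eq:hall}
 |\Gamma(X)\cap U|\ge c(X)
\end{equation}
for all $X\subseteq V$ with $|X|<m$, and call such a set \emph{tight} if equality holds. Then \eqref{eq:hall} holds strictly when $m\le|X|\le2m$. If $X$ and $Y$ are tight, then so are $X\cup Y$ and $X\cap Y$, and $\Gamma(X\cap Y)\cap U=\Gamma(X)\cap\Gamma(Y)\cap U$.
\end{lemma}
\begin{proof}
If $m\le|X|\le2m$, then \eqref{eq:large} gives $|\Gamma(X)\cap U|>4Dm-2m\ge c(X)$. For tight $X$ and $Y$ we therefore have
$$
 c(X\cup Y)+c(X\cap Y)\le|\Gamma(X\cup Y)\cap U|+|\Gamma(X\cap Y)\cap U|\le|\Gamma(X)\cap U|+|\Gamma(Y)\cap U|=c(X)+c(Y).
$$
Equality holds throughout. This forces $|X\cup Y|<m$ and gives the remaining claims.
\end{proof}

\begin{lemma}\label{lem:matroid}
Let $U$ be a $kD$-reservoir. The $D$-reservoirs $R\subseteq U$ of size $r=4Dm$ are the bases of a matroid on $U$, whose rank function satisfies
\begin{equation}\label{eq:rank}
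 |U\setminus T|\ge k(r-\rk T)\qquad\text{for all }T\subseteq U .
\end{equation}
\end{lemma}
\begin{proof}
Denote the family by $\mathcal B$. Given a $D$-reservoir $R$, we use Lemma \ref{lem:tight} with $R$ in place of $U$ and $c\equiv D$.

Let $R\subseteq U$ be a minimal $D$-reservoir. If $|R|>r$, then every vertex of $R$ lies in $\Gamma(X)$ for some tight $X$. The union of these sets is tight, so $|R|<Dm$, a contradiction. Hence $\mathcal B\neq\varnothing$.

Let $R\in\mathcal B$ and $u\in R$. Call $u$ \emph{free} if there is no tight $X$ with $u\in\Gamma(X)$. Otherwise let $X_u$ be the intersection of all such sets. By Lemma \ref{lem:tight}, $X_u$ is tight and $u\in\Gamma(X_u)$. Removing $u$ from $R$ can violate \eqref{eq:hall} only for tight sets with $u\in\Gamma(X)$. So for $u'\in U\setminus R$,
\begin{equation}\label{eq:exchange}
 R-u+u'\in\mathcal B\qquad\text{if $u$ is free or }u'\in\Gamma(X_u).
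\end{equation}
Suppose $R'\in\mathcal B$ and $u\notin R'$. If $u$ is not free, then $|\Gamma(X_u)\cap R'|\ge D|X_u|=|\Gamma(X_u)\cap R|$, so $\Gamma(X_u)$ meets $R'\setminus R$. In either case \eqref{eq:exchange} applies to some $u'\in R'\setminus R$. This is the base exchange axiom.

For \eqref{eq:rank}, choose $R\in\mathcal B$ with $|R\cap T|$ maximal, and put $s=|R\setminus T|=r-\rk T$. If $T\subseteq R$, then $|U\setminus T|\ge kr-|T|\ge ks$. Otherwise, \eqref{eq:exchange} and maximality show that each $u\in R\setminus T$ is not free and has $\Gamma(X_u)\cap T\subseteq R$. The union $X$ of these sets $X_u$ is tight, and $\Gamma(X)\cap R$ is the disjoint union of $R\setminus T$ and $\Gamma(X)\cap T$. Hence $|\Gamma(X)\cap T|=D|X|-s\ge0$, and
$$
 |U\setminus T|\ge|\Gamma(X)\cap U|-|\Gamma(X)\cap T|\ge(k-1)D|X|+s\ge ks ,
$$
as required.
\end{proof}

We use three standard facts about matroids. The first two are theorems of Edmonds (see \cite{Schrijver}); for the third see \cite{FS}.
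\begin{enumerate}[(M1)]
\item A matroid of rank $r$ on $U$ has $k$ disjoint bases if and only if \eqref{eq:rank} holds.
\item Two matroids on $U$ with rank functions $\rk$ and $\rk'$ have a common independent set of size $r$ if and only if $\rk T+\rk'(U\setminus T)\ge r$ for all $T\subseteq U$.
\item The base polytope of a matroid, that is, the convex hull of the incidence vectors of its bases, has dimension equal to the number of elements minus the number of connected components. Each of its non-empty faces is the base polytope of a matroid on the same ground set.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Part (a) follows from Lemma \ref{lem:matroid} and (M1). For (b), Vizing's theorem splits $Q$ into $q+1$ matchings. So it suffices to show that, for a matching $M$, every $2D$-reservoir $U$ contains a $D$-reservoir which spans no edge of $M$. The subsets of $U$ spanning no edge of $M$ form a partition matroid with $\rk'(S)\ge|S|/2$. By \eqref{eq:rank} with $k=2$, the condition in (M2) holds.
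\end{proof}

For Theorem \ref{thm:main} we need many reservoirs, possibly overlapping, which disturb each vertex only rarely. We obtain them by the rounding method of Beck and Fiala \cite{BF}, in the matroid form due to Kir\'aly, Lau and Singh \cite{KLS}.

\begin{lemma}\label{lem:spread}
Suppose $V$ is a $kD$-reservoir, and let $Q_1,\dots,Q_s$ be graphs on $V$ of maximum degree at most $4$. Then there are $D$-reservoirs $R_1,\dots,R_s$ such that each vertex lies in $R_i\cup\Gamma_{Q_i}(R_i)$ for at most $5s/k+10$ indices $i$.
\end{lemma}
\begin{proof}
Take the direct sum, on the ground set $[s]\times V$, of $s$ copies of the matroid from Lemma \ref{lem:matroid}. For $v\in V$ put $S_v=\{(i,u): u=v\text{ or }uv\in Q_i\}$. Then $|S_v|\le5s$, and each element lies in at most five of these sets. It suffices to find a base meeting every $S_v$ in at most $5s/k+10$ elements. The average of $k$ disjoint bases is a point $z$ of the base polytope with $z(S_v)\le5s/k$ for all $v$.

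Let $\Phi$ be the set of non-integral coordinates of $z$, and suppose $\Phi\neq\varnothing$. Call $v$ \emph{active} if $|S_v\cap\Phi|>10$. There are fewer than $|\Phi|/2$ active vertices. Consider the smallest face containing $z$. In its matroid, a one-element component is a loop or a coloop, and so is not in $\Phi$. By (M3) the face has dimension at least $|\Phi|/2$. We can therefore move $z$ to the boundary of this face while keeping $z(S_v)$ fixed for every active $v$. Integral coordinates do not change.

Repeating this, we arrive at a base. The value $z(S_v)$ is constant while $v$ is active. Afterwards at most ten of its coordinates can change, so it grows by at most $10$ in total.
\end{proof}

\subsection{Connecting vertices}

A graph is \emph{Hamilton-connected} if any two vertices are the ends of a Hamilton path.

\begin{theorem}[\cite{DMMPS}]\label{thm:ham}
For every sufficiently large $C_0$, every $C_0$-expander is Hamilton-connected.
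\end{theorem}

Fix such an integer $C_0\ge4$, and put $D_0=2(C_0+1)$.

\begin{lemma}\label{lem:hamres}
If $W$ is a $(C_0+1)$-reservoir, then $G[W]$ is Hamilton-connected.
\end{lemma}
\begin{proof}
We check that $G[W]$ is a $C_0$-expander. The condition on pairs of sets holds because $|W|/(2C_0)\ge m$. Let $X\subseteq W$. If $|X|<m$, then $|N(X)\cap W|\ge|\Gamma(X)\cap W|-|X|\ge C_0|X|$. If $m\le|X|<|W|/(2C_0)$, then $|N(X)\cap W|\ge|W|-|X|-m\ge|W|/2\ge C_0|X|$.
\end{proof}

The next proof uses the tree embedding method of \cite{FP} with rollbacks \cite{DKN}. We include the simple version that we need.

\begin{proof}[Proof of Lemma \ref{lem:switch}]
Take disjoint $(C_0+1)$-reservoirs $R_1,R_2\subseteq Z$. We build $A$ one path at a time. Let $T'$ be the set of vertices of $T$ not yet used. We maintain that each of $A+P$ and $A+P'$ is a linear forest whose set of vertices of degree one is $T'$.

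Suppose $|T'|\ge4$, and put $j=\lfloor|T'|/4\rfloor$. Choose any $X\subseteq T'$ of size $j$. At most $2j$ vertices of $T'\setminus X$ share a path with a vertex of $X$ in one of the two forests. Choose a set $Y$ of $j$ other vertices of $T'\setminus X$. Adding to $A$ any path from $X$ to $Y$ whose interior consists of unused vertices of $R_1$ preserves our condition. If $j\ge m$, we add a single edge.

For $j<m$ we grow trees. We keep a set $U$ of available vertices and capacities $c\colon V\to\{0,1,2\}$ such that \eqref{eq:hall} holds for all sets of size less than $m$. Initially $U=R_1$ and $c\equiv2$. To give $v$ a \emph{child} is to remove a neighbour of $v$ from $U$ and decrease $c(v)$ by one. Undoing this operation, at any later time, clearly preserves \eqref{eq:hall}.

If $c(v)>0$ and $|U|\ge8m$, then $v$ can be given a child so that \eqref{eq:hall} is preserved. Indeed, let $S$ be the union of all tight sets not containing $v$. By Lemma \ref{lem:tight}, $S$ is tight and $S\cup\{v\}$ satisfies \eqref{eq:hall}. So $v$ has a neighbour in $U\setminus\Gamma(S)$, which we take as the child. For sets containing $v$, both sides of \eqref{eq:hall} drop by one. Tight sets not containing $v$ are unaffected, and the remaining sets have slack.

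In this way grow disjoint binary forests rooted at $X$ and at $Y$, each with exactly $m$ vertices and depth at most $\lceil\log_2(m/j)\rceil$. Some edge of $G$ joins the two forests. It yields a path from $X$ to $Y$ with at most $2\lceil\log_2(m/j)\rceil$ interior vertices. Add this path to $A$, and undo the choice of every new child not on it. All vertices of $U\cup T'$ then have capacity two again. Each value of $j$ occurs at most twice, so all these paths together have at most
$$
 4\sum_{j=1}^{m-1}\lceil\log_2(m/j)\rceil=4\sum_{i\ge0}|\{j\ge1:2^ij<m\}|\le8m
$$
interior vertices. Hence $|U|\ge|R_1|-8m-2m\ge8m$ at all times, as was needed.

When $|T'|=2$, each of $A+P$ and $A+P'$ has a single non-trivial path, with ends $T'$. The set consisting of $T'$ and the unused vertices of $Z$ contains $R_2$. By Lemma \ref{lem:hamres} it is spanned by a path with ends $T'$, and this path completes $A$.
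\end{proof}

Finally, two linear forests with similar degree sequences have similar completions.

\begin{lemma}\label{lem:pair}
Let $R$ be a $2D_0$-reservoir and let $L,L'\subseteq G$ be linear forests with no edge meeting $R$. Let $X$ be the set of vertices whose degrees in $L$ and $L'$ differ. Then there are Hamilton cycles $H$ and $H'$ such that every edge of $L\oplus L'\oplus H\oplus H'$ has both ends in $X\cup R$.
\end{lemma}
\begin{proof}
Take disjoint $D_0$-reservoirs $R_1,R_2\subseteq R$ and put $Y=V\setminus(X\cup R)$. As long as possible, add to both forests an edge of $G[Y]$ which is in neither and keeps both of them linear forests. Let $T\subseteq Y$ be the set of vertices whose degree is still less than two. If $|T|\ge4m$, then as in the previous proof $T$ contains two disjoint sets of size $m$ such that no component of either forest meets both. An edge between them could be added, so in fact $|T|<4m$.

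Every $S\subseteq T$ has $|\Gamma(S)\cap R_1|\ge2|S|$. For $|S|<m$ this holds by definition, and otherwise by \eqref{eq:large} and $|R_1|\ge12m$. By Hall's theorem we can assign two neighbours in $R_1$ to each vertex of $T$, all of them distinct. Add to both forests as many of the corresponding edges as are needed to give every vertex of $Y$ degree two.

We now have two linear forests in which the vertices of $R_2$ are isolated. Extend each of them separately to a Hamilton cycle. To do so, apply Lemma \ref{lem:switch} with $Z$ the set of its isolated vertices and $P=P'$ pairing the ends of its paths; if the forest is empty, take any Hamilton cycle. The edges added in this last step avoid $Y$, and all edges added earlier cancel.
\end{proof}

\section{Short sums for large degrees}\label{sec:main}

We first note a crude bound. If $C\ge C_4$, then every admissible $F$ satisfies
\begin{equation}\label{eq:crude}
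 h(F)\le4\Delta(F).
\end{equation}
Indeed, add loops to make $F$ regular and apply Petersen's $2$-factor theorem. This splits $F$ into $\Delta(F)/2$ graphs with all degrees $0$ or $2$. If $n$ is even, an even number of them have odd size, and we merge those in pairs. Each resulting graph is admissible and has maximum degree and linear arboricity at most four. By Theorem \ref{thm:la} it is a sum of at most eight Hamilton cycles.

It is therefore enough to find about $\Delta/2$ Hamilton cycles whose sum differs from $F$ in a graph of small maximum degree.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:crude} we may assume that $\Delta$ is large. Put $\eta=\Delta^{2/3}\log^{1/3}\Delta$. Let $q$ and $d$ be the least even integers with
$$
 q\ge(\Delta/\log\Delta)^{1/3}\qquad\text{and}\qquad d\ge\Delta/q+4\sqrt{\Delta\log\Delta/q},
$$
and let $s=qd/4$. Then $q,d=O(\eta)$ and $2s=\Delta/2+O(\eta)$. All implied constants are absolute.

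\medskip\noindent\textbf{Step 1: pairs of linear forests.} We adapt a construction used for linear arboricity by Ferber, Fox and Jain \cite{FFJ}, so that the forests come in pairs with almost equal degree sequences.

Partition $V$ into classes $V_1,\dots,V_q$ by placing the vertices independently and uniformly. By the Chernoff bound, a given vertex has more than $d$ neighbours in $F$ in a given class with probability at most $\Delta^{-5}$. Each such event is mutually independent of all but at most $q\Delta^2$ of the others. By the Local Lemma we can fix a partition for which none occurs. The edges of $F$ inside the classes form a graph $F_0$ with $\Delta(F_0)\le d$.

For $a<b$, consider the bipartite graph $F[V_a,V_b]$. Pair its vertices of odd degree by auxiliary edges, add loops to make it $d$-regular, and apply Petersen's theorem. After deleting the added edges, we have split $F[V_a,V_b]$ into $d/2$ bipartite graphs of maximum degree at most two, and each vertex has degree one in at most one of them. Split the $j$-th graph into two matchings $M_{ab,j}$ and $M'_{ab,j}$. Their degrees differ only at the vertices of degree one.

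Since $q$ is even, $K_q$ decomposes into $q/2$ Hamilton paths. For each such path $P$ and each $j\le d/2$, form the pair of graphs
$$
 \bigcup_{ab\in P}M_{ab,j}\qquad\text{and}\qquad\bigcup_{ab\in P}M'_{ab,j}.
$$
Both have maximum degree at most two. Neither contains a cycle, since a vertex of the cycle in the earliest class along $P$ would have two neighbours in the next class. We obtain $s$ pairs $(L_i,L_i')$ of linear forests, which together partition $F\setminus F_0$. Let $X_i$ be the set of vertices whose degrees in $L_i$ and $L_i'$ differ. Each vertex lies in fewer than $q$ of the sets $X_i$.

\medskip\noindent\textbf{Step 2: completing the pairs.} Apply Lemma \ref{lem:spread} with $Q_i=L_i\cup L_i'$, $D=2D_0$ and $k=\lfloor C/(8D_0)\rfloor$ to get reservoirs $R_1,\dots,R_s$. Put
$$
 B_i=X_i\cup R_i\cup\Gamma_{Q_i}(R_i).
$$
Each vertex lies in at most $q+5s/k+10$ of these sets. Delete from $L_i$ and $L_i'$ all edges meeting $R_i$, and apply Lemma \ref{lem:pair} to the remaining forests to obtain Hamilton cycles $H_i$ and $H_i'$. The deleted edges lie inside $B_i$, and the remaining forests have equal degrees outside $B_i$. Hence every edge of
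$$
 E_i=L_i\oplus L_i'\oplus H_i\oplus H_i'
$$
has both ends in $B_i$. Clearly $\Delta(E_i)\le8$.

\medskip\noindent\textbf{Step 3: correcting the error.} The graph
$$
 F'=F\oplus\bigoplus_{i=1}^s(H_i\oplus H_i')=F_0\oplus\bigoplus_{i=1}^sE_i
$$
is admissible, and $\Delta(F')\le d+8(q+5s/k+10)=O(\eta+\Delta/C)$. By \eqref{eq:crude},
$$
 h(F)\le2s+4\Delta(F')=\Delta/2+O(\eta+\Delta/C),
$$
which is the claimed bound.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\begin{itemize}
\item We have not determined the lower-order term in Theorem \ref{thm:main}. By the example following that theorem, the best one can hope for is the following.

\begin{problem}
Is $h(F)\le\Delta/2+O(1+\Delta/C)$ for every admissible $F$ of maximum degree $\Delta$ in a $C$-expander with $C$ large?
\end{problem}

Theorem \ref{thm:main} gives this for $\Delta\ge C^3\log C$. For $C\ge C_\Delta$, Theorem \ref{thm:la} reduces it to the linear arboricity conjecture $\la(F)\le\lceil(\Delta+1)/2\rceil$, which would give $h(F)\le\Delta/2+5$. A proof of that conjecture for large constant maximum degree has recently been announced \cite{LAC}; nothing above depends on it. The range in between remains open.

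\item The bounds for a single cycle in Theorem \ref{thm:la} may be too large by two. In a graph of odd order, an odd cycle which is not Hamiltonian needs at least three summands.

\begin{problem}
If $C$ is large, is every admissible cycle in a $C$-expander a sum of at most three Hamilton cycles?
\end{problem}

By Lemma \ref{lem:switch}, two suffice for an even cycle which avoids a $D_0$-reservoir.
\end{itemize}

\end{document}
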